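# A short proof that 1-planar graphs are odd 13-colorable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wang and Yu proved that every 1-planar graph has an odd coloring with 13 colors. We give a short, self-contained proof, based on greedy coloring and one application of Euler's formula. It also works for arbitrary lists of 13 colors.

## 1. Introduction

Graphs are finite and simple unless stated otherwise. A graph is *1-planar* if it can be drawn in the plane so that each edge is crossed at most once. In a vertex coloring, an *odd color* of a vertex $w$ is a color that occurs an odd number of times on its neighborhood $N(w)$. A proper coloring is *odd* if every non-isolated vertex has an odd color. Petruševski and Škrekovski [7] introduced this notion.

**Previous results.** Cranston, Lafferty and Song [2] proved that 23 colors suffice for 1-planar graphs, and observed that 7 may be needed. Niu and Zhang [6] obtained the bound 16. The best bound I know of is 13, due to Liu, Wang and Yu [5], and theirs is the only earlier proof of it that I know. It uses eight structural lemmas and four discharging rules. The rules distinguish special 2-vertices, special 7-vertices, and several kinds of poor and semi-poor faces, and they require a long case analysis of the faces around a 2-vertex.

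**Theorem.** *Let $G$ be a 1-planar graph in which every vertex has a list of 13 colors. Then $G$ has an odd coloring from these lists. In particular, $G$ is odd 13-colorable.*

**What is new.** The contribution is the simpler proof. The list version, which is not stated in [5], comes at no extra cost. There are three simplifications.

1. We work with a minimal uncolorable *set* $S$ of vertices. A single degree inequality then holds at every vertex of $S$.
2. We erase all other vertices before applying Euler's formula. This removes every 2-vertex of $G$, and with them the main case analysis of [5].
3. We color two adjacent 7-vertices simultaneously. This excludes the pairs of special 7-vertices that [5] has to discharge.

**Credit.** The contraction in Lemma 1 is from [2]. Lemma 2 extends inequalities of [1] and [5], and the term "easy" is adapted from [5]. Good colorings resemble the admissible partial colorings of [3]. A count of color pairs like that in Lemma 3 is used by Pradhan and Sharma [8] for improper odd colorings of IC-planar graphs. Adding edges around crossings is standard, and distributing Euler's formula over corners goes back at least to Lebesgue [4]. No result of these papers is assumed.

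## 2. A minimal uncolorable set

Suppose that $G$, with its lists, is a counterexample with the fewest vertices. Then $G$ is connected. All colorings below are from the lists, and $d$ and $N$ always refer to $G$.

For $X\subseteq V(G)$, call a vertex $w\in V(G)$ *$X$-active* if $d(w)$ is positive and even and $N(w)\subseteq X$. A *good coloring of $X$* is a proper coloring of $G[X]$ in which every $X$-active vertex has an odd color.

The empty set has a good coloring. The set $V(G)$ has none, since vertices of odd degree automatically have an odd color. Fix an inclusion-minimal set $S$ with no good coloring, and let $T=V(G)\setminus S$. From now on, *active* means $S$-active.

**Lemma 1.** *Every $w\in T$ is active. In particular, $T$ is independent and its vertices have positive even degree. Moreover, in every 1-planar drawing of $G$, every edge at a vertex of $T$ is crossed.*

*Proof.* No active vertex is adjacent to $w$. So if $w$ were not active, an odd coloring of $G-w$ would restrict to a good coloring of $S$.

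Suppose an edge $wx$ is uncrossed in some 1-planar drawing. Contract it into $x$ and discard duplicate edges. The resulting graph is 1-planar and smaller, so it has an odd coloring. Active vertices other than $w$ have kept their neighborhoods, and the color of $x$ occurs exactly once on $N(w)$. Again the restriction to $S$ is good, a contradiction. ∎

Call a vertex *hard* if it lies in $S$ and is active, and *easy* otherwise. Thus **vertices of $T$, neighbors of vertices of $T$, and vertices of odd degree are easy.**

Suppose that all of $N(w)$ is colored except for one vertex $v$. Then at most one color at $v$ leaves $w$ without an odd color, since that color must be the only one occurring an odd number of times on $N(w)\setminus\{v\}$.

**Lemma 2.** *Every $v\in S$ has at most $2d(v)-13$ easy neighbors. In particular, $d(v)\ge7$.*

*Proof.* Take a good coloring of $S\setminus\{v\}$ and try to extend it to $v$. Each neighbor in $S$ forbids its own color, and the parity condition of each active neighbor forbids at most one color. So a hard neighbor forbids at most two colors, and an easy neighbor at most one. All 13 colors must be forbidden. ∎

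**Lemma 3.** *Two adjacent vertices $u,v\in S$ of degree 7 have at most one common neighbor.*

*Proof.* Suppose they have $m\ge2$ common neighbors, and take a good coloring of $S\setminus\{u,v\}$. Neither $u$ nor $v$ is active.

Ignore for now the parity conditions of the common neighbors. Then the six other neighbors of $u$ forbid at most $m+2(6-m)$ colors at $u$, leaving at least $m+1$. The same holds for $v$. So there are at least $(m+1)m$ ordered pairs $(\alpha,\beta)$ of distinct colors available for $(u,v)$.

Such a pair leaves an active common neighbor $w$ without an odd color only if $\{\alpha,\beta\}$ is exactly the set of colors occurring an odd number of times on $N(w)\setminus\{u,v\}$. This excludes at most $2m<(m+1)m$ pairs in total. Hence $S$ has a good coloring, a contradiction. ∎

## 3. Tiles and rooms

Take a 1-planar drawing of $G$ with the fewest crossings. The two edges at a crossing have four distinct endpoints, called the *ends* of the crossing. Indeed, two crossing edges with a common endpoint could be uncrossed by exchanging their initial segments.

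Regard the crossings as vertices. This gives a simple plane graph of minimum degree at least 2, so all faces have length at least 3. A *corner* is the sector between two consecutive edges at a vertex.

Whenever a face of length at least 4 has consecutive vertices $x,c,y$, where $c$ is a crossing and $x,y\in S$, draw a new uncrossed edge $xy$ cutting off the triangle $xcy$. Parallel edges are allowed. Each step puts another corner at a crossing into a triangular face, so the process ends. All faces still have length at least 3. Let $G^+$ be the multigraph consisting of $G$ and the new edges.

A *tile* is a triangular face with one crossing and two vertices of $S$. By construction, any two consecutive ends of a crossing that both lie in $S$ form a tile with it.

Now erase each vertex of $T$, and erase each of its edges **only as far as the crossing on that edge**, which exists by Lemma 1. We obtain a plane multigraph $P$, possibly disconnected, whose vertices are the crossings and the vertices of $S$. The tiles are still faces of $P$. Call its other faces *rooms*.

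Every $v\in S$ has the same degree in $P$ as in $G^+$. Denote it by $D(v)$. Let $e(v)$ count the *easy edges at $v$*, meaning the edges of $G^+$ from $v$ to easy vertices. Adding an edge at $v$ increases $2D(v)-e(v)$, so Lemma 2 gives

$$2D(v)-e(v)\ge13. \tag{1}$$

Also $D(v)\ge d(v)\ge7$, so no edge was added at a vertex with $D(v)=7$.

Since $T$ is independent, each crossing $c$ of edges $ap$ and $bq$ appears in $P$, up to symmetry, in one of three ways:

```
    a-----b          a-----b          a-----b
    | \ / |            \ / |            \ /
    |  c  |             c  |             c
    | / \ |              \ |
    q-----p                p

  no end in T      only q in T       p, q in T
```

All the small triangles are tiles. The remaining corner at $c$ is called *flat* in the second picture and *reflex* in the third.

Cut the boundary walks of a room at the vertices of $S$. The pieces are its *sides*. Each side has two distinct ends and is of one of three kinds:

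- A *plain* side is an uncrossed edge of $G^+$.
- A *flat* side passes through a flat corner. It is a crossed edge of $G$.
- A *reflex* side passes through a reflex corner. Its ends are joined by an uncrossed edge of $G^+$, and both have neighbors in $T$.

The last two pictures also show the following.

> **(∗)** If a flat or reflex side leaves $v$ along $vc$, then on the other side of $vc$ lies a tile $vcx$ in which $x$ has a neighbor in $T$. So $vx$ is an uncrossed easy edge at $v$.

**Lemma 4.** *Every room has at least three sides. If it has exactly three and one is reflex, then the other two are flat.*

*Proof.* Let $R$ be a room with at most three sides, of which $f$ are flat and $r$ are reflex. Each boundary walk has at least two sides, so $R$ has only one boundary walk. Any two vertices of $S$ on it are the ends of a side.

Let $W$ be the set of vertices of $T$ erased from inside $R$. One erased segment entered each flat corner and two entered each reflex corner, so

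$$f+2r=\sum_{w\in W}d(w).$$

By Lemma 1, $f$ is even. If $f=2$, then $R$ has a third side because $G$ has no parallel edges, and both assertions hold.

Let $f=0$, and suppose $w\in W$. Every edge at $w$ passes through a reflex corner of $R$ and so ends at a vertex of $S$ on $R$. There are at most three such vertices, and $d(w)$ is positive and even, so $d(w)=2$. The two neighbors of $w$ are the ends of a plain or reflex side, so they are joined by an uncrossed edge of $G^+$. We can redraw $w$ and its two edges alongside that edge without crossings, contradicting Lemma 1.

Thus $W=\varnothing$ and $r=0$. So $R$ was already a face before the erasure, and it has three plain sides. ∎

## 4. Counting angles

We assign a formal angle to every corner of $P$. A tile gets $90^\circ$ at its crossing and $45^\circ$ at each of its other corners. Flat corners get $180^\circ$ and reflex corners get $270^\circ$. Thus the angles around each crossing sum to $360^\circ$.

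The corners of a room at vertices of $S$ get the following angles.

- **(a) At least four sides.** A corner gets $90^\circ$, minus $45^\circ$ for each of its two sides that is reflex.
- **(b) Three sides, one reflex.** The ends of the reflex side get $45^\circ$ each, and the third corner gets $0^\circ$.
- **(c) Three sides, none reflex.** Each corner gets $45^\circ$. A further $45^\circ$ is shared equally among the corners at vertices with $D=7$, if there are any.

By Lemma 4, this covers all rooms.

**The angles in a face of length $k$ sum to at most $(k-2)180^\circ$.** This is clear for tiles. A room with $\ell$ sides, of which $f$ are flat and $r$ are reflex, has length $\ell+f+r$. So we need its angles at vertices of $S$ to sum to at most

$$(\ell-2)180^\circ-r\cdot90^\circ.$$

In (a) the sum is $(\ell-r)90^\circ$, which suffices because $\ell\ge4$. In (b) it is $90^\circ$, and in (c) it is at most $180^\circ$, as required.

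Let $P$ have $V$ vertices, $E$ edges and $F$ faces. Euler's formula gives $V-E+F\ge2$, so the sum of all angles is at most

$$(2E-2F)180^\circ\le(V-2)360^\circ.$$

Hence **some $v\in S$ has angle sum less than $360^\circ$.** We show that this is impossible. Note that every nonzero angle is at least $45^\circ$.

**Case 1: $v$ has exactly $t\ge1$ corners of angle $0^\circ$.**

Such a corner lies between two reflex sides in (a), or between two flat sides in (b). In either case, the two edges of $G^+$ forming it are crossed easy edges at $v$: in (a) they lead to $T$, and in (b) they lead to the ends of a reflex side.

By (∗), the two neighboring corners at $v$ lie in tiles, so different $0^\circ$ corners at $v$ share no edge. This gives $2t$ crossed easy edges at $v$. Applying (∗) on both sides of one $0^\circ$ corner also gives two uncrossed easy edges, which are distinct because $D(v)\ge7$.

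Thus $e(v)\ge2t+2$. By (1), $2(D(v)-t)\ge15$, so $D(v)-t\ge8$. The angle sum at $v$ is therefore at least $8\cdot45^\circ=360^\circ$, a contradiction.

**Case 2: every angle at $v$ is at least $45^\circ$.**

Then $D(v)=7$, and $e(v)\le1$ by (1). No reflex side ends at $v$, since it would give both an edge to $T$ and the easy edge in (∗). So each room corner at $v$ either falls under (a) and gets $90^\circ$, or falls under (c).

In (c), the three vertices of $S$ are pairwise adjacent in $G^+$, and those with $D=7$ are easy because they have degree 7 in $G$. So at most one of them besides $v$ has $D=7$, and $v$ gets $90^\circ$ or $67.5^\circ$.

Each tile at $v$ lies between a crossed and an uncrossed edge. Since 7 is odd, $v$ has at least one room corner. Its angle sum is less than $7\cdot45^\circ+45^\circ$, so it has exactly one, of angle $67.5^\circ$. That room is of type (c), with vertices $v,u,z\in S$, where $D(u)=7$. In particular, $vu$ is the only easy edge at $v$.

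By (∗), the side $vu$ is not flat, so it is plain. Across it lies a tile $vuc$. Let $vy$ be the edge of $G$ through $c$. Then $vz,vu,vy$ are three consecutive edges at $v$. None was added, so $z,u,y$ are distinct.

The vertex $y$ is not easy, so it lies in $S$. As $u$ and $y$ are consecutive ends of $c$, they form a tile with $c$ and are adjacent in $G^+$. No edge was added at $u$ or $v$. Hence $u$ and $v$ are adjacent vertices of degree 7 in $G$ with two common neighbors, $y$ and $z$. This contradicts Lemma 3 and proves the Theorem. ∎
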